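\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{The Analytic Classification of Reduced Curves\\ in Any Dimension and Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify reduced curve singularities with any number of branches, in any embedding dimension, over any algebraically closed field. Each curve receives a polynomial parametrization that is canonical up to homotheties and the numbering of the branches. In characteristic zero, and from an explicit optimal bound on in positive characteristic, the terms missing from this parametrization are determined by linear algebra. This extends the normal forms of complex plane curves given by values of K\"ahler differentials.
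\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge 0$. By a \emph{curve} we mean a singular reduced curve germ over $K$, given by its complete local ring $(\cO,\fm)$. Two curves are \emph{analytically equivalent} when their rings are isomorphic $K$-algebras. We write $r$ for the number of branches and $N=\dim_K\fm/\fm^2$ for the embedding dimension.

For $K=\C$ and $N=2$, the classification by normal forms is due to Hefez and Hernandes \cite{HH} when $r=1$, to Hefez, Hernandes and Rodrigues Hernandes \cite{HHR} when $r=2$, and to Hernandes and Rodrigues Hernandes \cite{HR} for all $r$. For $N\ge3$ or $p>0$, the results known to us are partial. There are criteria for eliminating terms from the parametrization of a complex branch \cite{HRR}, and lists of curves of small modality \cite{BGMP,GH,GMP,KS}.

Our purpose is to classify curves with no restriction on $r$, $N$ or $p$. The outcome is Theorem~\ref{main}, which rests on three results.
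\begin{enumerate}
\item Every curve has a normal form, that is, a parametrization that omits an invariant set $E$ of terms. Up to homotheties there are finitely many normal forms (Theorem~\ref{normal}).
\item If $p=0$, or if $p$ satisfies the bound (\ref{good}), the normal form is unique up to homotheties and $E$ is read off a tangent space (Theorem~\ref{unique}). When $p$ does not divide the multiplicities of the branches, this space is described by tuples of K\"ahler differentials (Proposition~\ref{diff}). The bound is optimal for every prime $p$. For a plane branch with semigroup $\langle n,m\rangle$, $n<m$, it holds as soon as $p>m$.
\item Below the bound, both conclusions of (2) can fail, even for plane branches. A single canonical parametrization can nevertheless be constructed (Proposition~\ref{canonical}).
\end{enumerate}

Number the branches, identify the normalization of $\cO$ with $S=\prod_{i=1}^rK[[t_i]]$, and let $\nu_i$ be the order on the $i$-th factor. Write
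\[
\fn=\fm S=\prod_i t_i^{n_i}K[[t_i]],\qquad \fc=(\cO:S)=\prod_i t_i^{c_i}K[[t_i]].
\]
Thus $n_i$ is the multiplicity of the $i$-th branch and $(c_1,\dots,c_r)$ is the conductor of the semigroup of values. Since $\fc\subset\fm$, we have $\fn\fc=\fm\fc\subset\fm^2$. The invariants $N$, $n_i$ and $c_i$ will be kept fixed. A \emph{multigerm} is a minimal system of generators $\phi=(x_1,\dots,x_N)\in\fn^N$ of the maximal ideal of such a curve.

The word \emph{monomial} will refer to the elements $t_i^k$ of $S$ with $n_i\le k<n_i+c_i$. They form a basis of $\fn/\fn\fc$. We order them by putting $t_1^{n_1}<\dots<t_r^{n_r}$ first, and then all the others, by increasing $k$ and, for equal $k$, by increasing $i$. Let $S_{\ge\mu}$ (resp.\ $S_{>\mu}$) be the span of $\fn\fc$ and the monomials $\ge\mu$ (resp.\ $>\mu$). These are ideals of $S$, stable under changes of the parameters $t_i$, and $t_iS_{\ge\mu}\subset S_{>\mu}$.

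This filtration induces a complete flag in $\fm/\fm^2$. In other words, there are subspaces $\fm=F_1\supsetneq\dots\supsetneq F_{N+1}=\fm^2$ and monomials $\mu_1<\dots<\mu_N$ such that
\[
F_j=\fm^2+(\fm\cap S_{\ge\mu_j}),\qquad F_{j+1}=\fm^2+(\fm\cap S_{>\mu_j}).
\]
We call $\phi$ \emph{adapted} if $x_j\in F_j\setminus F_{j+1}$ for all $j$. Every curve has adapted multigerms, and for them $F_{j+1}=\fm^2+\sum_{l>j}Kx_l$.

Let $\cR$ be the group of automorphisms $\rho$ of $S$ with $\rho(t_i)\in t_i+t_i^2K[[t_i]]$. Let $\cL$ be the group of coordinate changes $\sigma$ of $(K^N,0)$ with
\[
\sigma_j-X_j\in(X_1,\dots,X_N)^2+\sum_{l>j}KX_l .
\]
The group $\cU=\cR\times\cL$ acts on $\fn^N$ by $\psi\mapsto\rho(\sigma(\psi))$. It is the group $\tilde{\mathcal A}_1$ of \cite{HHR} when $N=r=2$, and that of \cite{HRR} when $r=1$. It is normalized by the torus $\cH$ of \emph{homotheties} $t_i\mapsto\lambda_it_i$, $x_j\mapsto\alpha_jx_j$. For adapted $\phi$,
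\begin{equation}\label{left}
\cL\phi=\phi+F,\qquad\text{where } F=F_2\times\dots\times F_{N+1}.
\end{equation}

\begin{lemma}\label{reduction}
The curves of two adapted multigerms $\phi,\phi'$ are equivalent, with the numbering of the branches preserved, if and only if $\phi'\in\cH\cU\phi$. Moreover, $\phi+(\fn\fc)^N\subset\cU\phi$.
\end{lemma}

\begin{proof}
Both groups preserve the analytic class and the property of being adapted. Conversely, an isomorphism of the two rings extends to an automorphism of $S$ preserving each factor. After acting on $\phi$ by $\cH$ and $\cR$, we may therefore assume that the two rings coincide. Their flags then coincide, so $x_j'\in\alpha_jx_j+F_{j+1}$ with $\alpha_j\ne0$, and (\ref{left}) applies. The last assertion follows from (\ref{left}) and $\fn\fc\subset\fm^2$.
\end{proof}

We may thus study the orbits of adapted multigerms in the finite dimensional space $V=(\fn/\fn\fc)^N$, whose elements we identify with tuples of linear combinations of monomials. On $V$ the group $\cU$ acts through a unipotent algebraic group of jets.

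A \emph{position} is a pair $a=(\mu,j)$, with $\mu$ a monomial and $1\le j\le N$. We denote by $\psi[a]$ the coefficient of $\mu$ in the $j$-th component of $\psi$. Positions are ordered by increasing $\mu$ and, for equal $\mu$, by \emph{decreasing} $j$. If $\psi$ is nonzero in $V$, its \emph{initial position} is the first $a$ with $\psi[a]\ne0$. With this order the action is triangular:
\begin{equation}\label{triangular}
(g\psi)[a]-\psi[a]\ \text{ depends only on } g\in\cU \text{ and on the } \psi[b] \text{ with } b<a.
\end{equation}
Indeed, let $a=(t_i^k,j)$. The linear part of $\sigma$ contributes the coefficients at $(t_i^k,l)$ with $l>j$. The contributions of $\rho$ and of the nonlinear part of $\sigma$ involve only lower powers of $t_i$.

We shall deal first with $\cU$ and afterwards with $\cH$. The next proposition takes the place of the Complete Transversal Theorem used in \cite{HH,HHR,HR}. It is a characteristic-free form of the classical method of jump indices for unipotent groups, which goes back to Chevalley, Rosenlicht and Puk\'anszky (see \cite[\S3.1]{CG}). For adapted $\phi$, put
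\[
G_a(\phi)=\{(g\phi)[a]-\phi[a];\ g\in\cU,\ (g\phi)[b]=\phi[b]\text{ for all }b<a\}.
\]

\begin{proposition}\label{groups}
The set $G_a(\phi)$ is either $K$ or a finite additive subgroup of $K$. It depends only on the orbit $\cU\phi$, and a homothety multiplies it by a nonzero constant. It consists of the coefficients $\psi[a]$ of those elements $\psi$ of
\[
\Delta(\phi)=\{\rho(\phi)-\phi+f;\ \rho\in\cR,\ f\in F\}
\]
that vanish at all positions before $a$.
\end{proposition}

\begin{proof}
By (\ref{triangular}), $\cU$ acts on the truncations $(\psi[b])_{b\le a}$. Those with prescribed coordinates before $a$ form a line, and each $g$ maps one such line onto another by a translation of the last coordinate. Now $G_a(\phi)$ is the group of translations by which the stabilizer of the line through $\phi$ acts on that line. Being the image of a homomorphism of algebraic groups, it is a closed subgroup of $K$. Conjugating the stabilizer by an element of $\cU$ or of $\cH$ gives the second assertion.

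By (\ref{left}), the differences $g\phi-\phi$ are the elements $-\rho\big(\rho^{-1}(\phi)-\phi-f\big)$. As $\rho$ is linear and satisfies (\ref{triangular}), it preserves initial positions and initial coefficients. Since $G_a(\phi)=-G_a(\phi)$, the last assertion follows.
\end{proof}

\section{Normal Forms}

All multigerms are adapted from here on. By Lemma~\ref{reduction} and Proposition~\ref{groups},
\[
E(\phi)=\{a;\ G_a(\phi)=K\}\qquad\text{and}\qquad q(\phi)=\prod_{a\notin E(\phi)}\#G_a(\phi)
\]
are analytic invariants of the curve with numbered branches. There are finitely many possibilities for $E(\phi)$. The number $q(\phi)$ is $1$ if $p=0$, and a power of $p$ otherwise.

\begin{theorem}[$\cU$-normal forms]\label{normal}
The orbit $\cU\phi$ contains exactly $q(\phi)$ multigerms of the form
\begin{equation}\label{form}
x_j(t_i)=\sum_{\substack{n_i\le k<n_i+c_i\\ (t_i^k,\,j)\notin E(\phi)}}a_{ijk}\,t_i^k,\qquad 1\le i\le r,\quad 1\le j\le N.
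\end{equation}
We call them the \emph{normal forms} of $\phi$.
\end{theorem}

\begin{proof}
We choose the coefficients one position at a time. Suppose that those before $a$ have been chosen and are realized by some $\psi\in\cU\phi$. The coefficients at $a$ of all elements of the orbit realizing this choice form the coset $\psi[a]+G_a(\psi)=\psi[a]+G_a(\phi)$. If $a\in E(\phi)$, the value $0$ is available and it is the only one allowed in (\ref{form}). If $a\notin E(\phi)$, there are $\#G_a(\phi)$ values, all allowed. By Lemma~\ref{reduction}, the points of $V$ so obtained belong to $\cU\phi$.
\end{proof}

To compute $E(\phi)$ we turn to the first order version of $\Delta(\phi)$. Let $\Theta$ be the space of derivations $\theta=\sum_i\epsilon_i\,d/dt_i$ of $S$ with $\epsilon_i\in t_i^2K[[t_i]]$, and let
\[
T(\phi)=\{\theta(\phi)+f;\ \theta\in\Theta,\ f\in F\}.
\]
We denote by $D(\phi)$ the set of initial positions of elements of this vector space.

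Suppose for the moment that $p$ divides no $n_i$. Let $j(i)$ be the largest $j$ with $\nu_i(x_j)=n_i$. To $f=(f_1,\dots,f_N)\in F$ we attach the K\"ahler differentials
\[
\omega_{ij}=f_j\,dx_{j(i)}-f_{j(i)}\,dx_j
\]
and the tuple $w(f)$ whose $j$-th component on the $i$-th branch is $\omega_{ij}/dx_{j(i)}$. With the usual convention $\nu_i(h\,dt_i)=\nu_i(h)+1$, this component has order $\nu_i(\omega_{ij})-n_i$. The following statement extends \cite[Proposition 3]{HHR}.

\begin{proposition}\label{diff}
If $p$ divides no $n_i$, then $D(\phi)$ consists of the positions $(t_i^k,j(i))$ with $k>n_i$ and of the initial positions of the tuples $w(f)$, $f\in F$.
\end{proposition}

\begin{proof}
By the choice of $j(i)$, we have $\nu_i(f_{j(i)})>n_i$. So the derivation $\theta_f$ with coefficients $\epsilon_i=f_{j(i)}/(dx_{j(i)}/dt_i)$ lies in $\Theta$, and $w(f)=f-\theta_f(\phi)$. Hence $T(\phi)$ is the set of sums $\theta(\phi)+w(f)$.

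On the $i$-th branch, $\theta(x_j)$ has order at least $k=n_i+\nu_i(\epsilon_i)-1$, with equality for $j=j(i)$ and strict inequality for $j>j(i)$. The initial positions of the tuples $\theta(\phi)$ are therefore exactly the $(t_i^k,j(i))$ with $k>n_i$. At these positions $w(f)$ vanishes, so the initial terms of $\theta(\phi)$ and $w(f)$ never cancel.
\end{proof}

Let $N=2$ and $\phi=(x,y)$. The nonzero $\omega_{ij}$ are then, up to sign, a single form $\omega=f_2dx-f_1dy$, with $f_1\in(x^2,y)$ and $f_2\in(x,y)^2$. For $k>n_i$ and $j\neq j(i)$, the position $(t_i^k,j)$ lies in $D(\phi)$ exactly when, for some such $\omega$, the numbers $\gamma_h=\nu_h(\omega)-n_h$ satisfy
\[
\gamma_i=k,\qquad \gamma_h>k\ \ (h<i),\qquad \gamma_h\ge k\ \ (h>i),\qquad \gamma_h>n_h\ \ (\text{all }h).
\]
(Terms of $w(f)$ lying in $\fn\fc$ can be absorbed in $f$.) For $r=2$ these are the conditions on fibers and maximal points in \cite[Theorem 6]{HHR}.

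We now drop the assumption on the $n_i$ and define the range of characteristics in which $E$ and $D$ agree. If the $i$-th branch has embedding dimension $2$, let $m_i$ be the least element of its semigroup $\Gamma_i$ that is not divisible by $n_i$. If moreover $p\nmid 2n_im_i$, put
\[
d_i=n_i\ \text{ when }2m_i\ne3n_i,\qquad d_i=n_i/2\ \text{ when }2m_i=3n_i .
\]
For every other branch put $d_i=1$. We say that $p$ is \emph{good} for the curve if $p=0$ or
\begin{equation}\label{good}
p\,d_i\ \ge\ c_i-n_i\qquad\text{for } i=1,\dots,r.
\end{equation}
Thus every prime $p\ge\max_i(c_i-n_i)$ is good. For a plane branch with semigroup $\langle n,m\rangle$, $n<m$, the conductor is $(n-1)(m-1)$, so every prime $p>m$ is good.

The comparison uses the truncated exponential. If $u$ is an operator $\theta\in\Theta$, or $\rho-1$ with $\rho\in\cR$, its \emph{level} on the $i$-th branch is $\ell_i=\nu_i(u(t_i))-1\ge1$. It raises $\nu_i(h)$ by at least $\ell_i$, and by exactly $\ell_i$ when $\nu_i(h)$ is not divisible by $p$.

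\begin{lemma}\label{exp}
There is a bijection $\theta\mapsto\rho$ from $\Theta$ onto $\cR$ with the following properties. The operators $\theta$ and $\rho-1$ have the same levels $\ell_i$. If $u$ is either of them and $u'$ is the other, then
\[
u'=u+\sum_{k\ge2}\beta_ku^k+Z,\qquad \beta_k\in K,
\]
where $Z=0$ if $p=0$, while for $p>0$ the linear operator $Z$ preserves the factors of $S$ and raises $\nu_i$ by at least $p\ell_i$.
\end{lemma}

\begin{proof}
If $p=0$, take $\rho=\exp\theta$ and $\theta=\log\rho$. Let $p>0$ and work in one factor $K[[t]]$, where $\theta$ has level $\ell$. Put $e=\sum_{k<p}\theta^k/k!$ and define $\rho$ by $\rho(t)=e(t)$. For $s\ge2$, the coefficient of $t^s$ in $e(t)$ is that in $\theta(t)$ plus a polynomial without constant term in the earlier coefficients of $\theta(t)$. So $\theta\mapsto\rho$ is bijective and preserves the level.

By the Leibniz rule,
\[
e(g)e(h)-e(gh)=\sum_{\substack{k,k'<p\\ k+k'\ge p}}\frac{\theta^k(g)\,\theta^{k'}(h)}{k!\,k'!},
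\]
which has order at least $\nu(g)+\nu(h)+p\ell$. By induction on $s$, $\rho(t^s)-e(t^s)$ has order at least $s+p\ell$. This is the formula for $u=\theta$.

The operators that raise orders by at least $p\ell$ form a two-sided ideal in the ring of operators that do not lower orders. This ideal contains $\theta^p$ and $\rho-e$. The truncated exponential and logarithm are inverse to each other in $K[z]/(z^p)$. Hence $\theta\equiv\sum_{0<k<p}(-1)^{k-1}(\rho-1)^k/k$ modulo that ideal, which is the formula for $u=\rho-1$.
\end{proof}

\begin{theorem}[uniqueness]\label{unique}
If $p$ is good, then $G_a(\phi)=K$ for $a\in D(\phi)$ and $G_a(\phi)=0$ for $a\notin D(\phi)$. Hence $E(\phi)=D(\phi)$, and $\phi$ has exactly one normal form.
\end{theorem}

\begin{proof}
Fix $a=(\mu,j)$ and put
\[
I_l=\begin{cases}S_{\ge\mu}&\text{if } l\le j,\\ S_{>\mu}&\text{if } l>j,\end{cases}
\qquad
J_l=\begin{cases}S_{\ge\mu}&\text{if } l<j,\\ S_{>\mu}&\text{if } l\ge j.\end{cases}
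\]
A tuple vanishes before $a$ exactly when it lies in $\prod I_l$, and it also vanishes at $a$ exactly when it lies in $\prod J_l$. Note that $S_{>\mu}\subset J_l\subset I_l\subset S_{\ge\mu}$, and that $I_{l'}\subset J_l$ for $l'>l$.

Let $u,u'$ be as in Lemma~\ref{exp}, and assume that $u(x_l)\in F_{l+1}+I_l$ for all $l$. We claim that
\begin{equation}\label{claim}
u'(x_l)-u(x_l)\in F_{l+1}+J_l\qquad\text{for all }l.
\end{equation}
Granting this, the elements of $\Delta(\phi)$ and those of $T(\phi)$ that vanish before $a$ have the same set of coefficients at $a$. For $\Delta(\phi)$ this set is $G_a(\phi)$, by Proposition~\ref{groups}. For the vector space $T(\phi)$ it is $K$ if $a\in D(\phi)$ and $0$ otherwise. So it suffices to prove (\ref{claim}).

\smallskip\noindent\emph{The powers of $u$.}
We have $u(gh)=u(g)h+g\,u(h)$, with the extra term $u(g)u(h)$ when $u=\rho-1$. Modulo $\fn\fc$, the ideal $\fm$ is spanned by products of the $x_l$. Also $\fn S_{\ge\mu}\subset S_{>\mu}$. Our assumption therefore gives
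\begin{equation}\label{stable}
u(\fm)\subset\fm+S_{\ge\mu},\qquad u(\fm^2)\subset\fm^2+S_{>\mu}.
\end{equation}
Furthermore $u(I_l)\subset S_{>\mu}$, and $u(x_{l'})\in F_{l'+1}+I_{l'}\subset F_{l+1}+J_l$ for $l'>l$. Thus $u$ maps $F_{l+1}+I_l$ into $F_{l+1}+J_l$, and $u^k(x_l)\in F_{l+1}+J_l$ for all $k\ge2$. As $u^k(x_l)\in\fn\fc$ for large $k$, this proves (\ref{claim}) when $p=0$. For $p>0$ it remains to treat $Z(x_l)$.

\smallskip\noindent\emph{The levels of $u$.}
Write $S_{\ge\mu}=\prod t_i^{k_i}K[[t_i]]$. We show that, for each $i$,
\begin{equation}\label{dichotomy}
n_i+p\ell_i\ge c_i\qquad\text{or}\qquad n_i+p\ell_i>k_i.
\end{equation}
Suppose that both inequalities fail. By (\ref{good}) we have $\ell_i<d_i$. So $d_i>1$, the branch is plane, and $p\nmid2n_im_i$. Writing $n,m,\ell$ for $n_i,m_i,\ell_i$, we have $\ell<n$ and, since $p\ge3$, also $n+2\ell<k_i$.

The ring of the branch is generated by two series of orders $n$ and $m$. Hence every element of $\Gamma_i$ less than $n+m$ is $m$ or a multiple of $n$. If $s\in\{n,m\}$ and $h\in\fm$ has $\nu_i(h)=s$, then $\nu_i(u(h))=s+\ell$. By (\ref{stable}), $s+\ell\in\Gamma_i$ provided that $s+\ell<k_i$.

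Taking $s=n$ gives $n+\ell=m$. Then $m+\ell=n+2\ell<k_i$, and taking $s=m$ shows that $n+2\ell$ is a multiple of $n$. It follows that $\ell=n/2$ and $2m=3n$, that is, $\ell=d_i$. This contradiction proves (\ref{dichotomy}).

\smallskip\noindent\emph{The error term.}
Let $Z_i$ be the part of $Z$ on the $i$-th factor. If $n_i+p\ell_i>k_i$, then $Z_i(x_l)\in t_iS_{\ge\mu}\subset J_l$. If $n_i+p\ell_i\ge c_i$, write $x_l=g+h$ with $g\in\fm^2$ and $h\in\fm\cap S_{\ge\mu_l}$. Then
\[
Z_i(g)\in\fn\fc\subset\fm^2,\qquad Z_i(h)\in\fc\cap t_iS_{\ge\mu_l}\subset\fm\cap S_{>\mu_l},
\]
and so $Z_i(x_l)\in F_{l+1}$. Summing over $i$ gives (\ref{claim}).
\end{proof}

When $p$ is not good, $q(\phi)$ can exceed $1$ (Example 5 below). We can still single out one point in each orbit. The idea, a descent along a composition series of the group, comes from Rosenlicht's theorem on rational cross sections \cite{R}. Here it must be carried out without arbitrary choices and compatibly with homotheties.

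We use three standard facts (see \cite{M}). Orbits of a unipotent group in an affine variety are closed. An orbit of a smooth group is the quotient of the group by the scheme-theoretic stabilizer. A proper closed subgroup scheme of $\mathbb G_a$ is the kernel of a nonzero additive polynomial $P$, and $P\colon\mathbb G_a\to\mathbb G_a$ is the quotient map.

Let $U_0$ be the group of jets of order $\max_i(n_i+c_i)$ of elements of $\cU$. List its coordinates once and for all as follows. First come the coefficients of the $\rho(t_i)-t_i$, by increasing degree. Next come the coefficients of $X_l$ in $\sigma_j$, $l>j$, by increasing $l-j$. Last come the nonlinear coefficients of $\sigma$, by increasing degree. Let $U_s$ be defined by the vanishing of the first $s$ coordinates. The $s$-th coordinate is a homomorphism $\pi_s$ on $U_{s-1}$, which identifies $U_{s-1}/U_s$ with $\mathbb G_a$. Each $U_s$ is normalized by $\cH$, and the last one is trivial.

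Fix also the lexicographic term order on the polynomial ring $K[V]$. A regular function on a nonempty closed set $X\subset V$ has a unique remainder modulo a Gr\"obner basis of the ideal of $X$. We call the function \emph{centered} if this remainder has no constant term.

\begin{proposition}\label{canonical}
Let $X\subset V$ be an orbit of $U_{s-1}$. Either $X$ is an orbit of $U_s$, in which case we put $X'=X$, or $K[X]^{U_s}$ is a polynomial ring in one variable. In the latter case this ring has a centered generator $f$, unique up to a scalar, and we put $X'=f^{-1}(0)$. In both cases $X'$ is an orbit of $U_s$, and $(hX)'=hX'$ for all $h\in\cH$.
\end{proposition}

\begin{proof}
Write $X=U_{s-1}/B$, where $B$ is the scheme-theoretic stabilizer of a point $\psi$. If $\pi_s(B)=\mathbb G_a$, then $U_s$ is transitive on $X$. Otherwise $\pi_s(B)$ is the kernel of a nonzero additive polynomial $P$, and
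\[
K[X]^{U_s}=K[\mathbb G_a]^{\pi_s(B)}=K[P].
\]
The generator $g\psi\mapsto P(\pi_s(g))$ maps $X$ onto $K$, and its fibers are the orbits of $U_s$. Any other generator differs from it by an affine substitution. So a centered generator exists, is unique up to a scalar, and has an orbit of $U_s$ as its zero set.

A homothety normalizes $U_{s-1}$ and $U_s$ and acts diagonally on $V$. It therefore preserves initial ideals and constant terms of remainders, and it carries centered generators to centered generators.
\end{proof}

We define the \emph{canonical form} $\phi^\flat$ of $\phi$ as follows. If $q(\phi)=1$, it is the unique normal form. Otherwise it is the point reached from $X=U_0\phi$ by applying Proposition~\ref{canonical} for $s=1,2,\dots$ in turn. In either case $\phi^\flat$ is a polynomial multigerm, and
\begin{equation}\label{flat}
\phi^\flat\in\cU\phi,\qquad (g\phi)^\flat=\phi^\flat\ \ (g\in\cU),\qquad (h\phi)^\flat=h\phi^\flat\ \ (h\in\cH).
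\end{equation}

\section{Homothety Action}

A homothety multiplies the coefficient at $a=(t_i^k,j)$ by the character $\chi_a=\alpha_j\lambda_i^k$. In particular it preserves the support $A=\{a;\ \psi[a]\ne0\}$ of an element $\psi\in V$. The image of $(\chi_a)_{a\in A}\colon\cH\to(K^*)^A$ is the subtorus defined by the multiplicative relations among the $\chi_a$. So $\psi$ and $\psi'$ are homothetic if and only if they have the same support $A$ and
\begin{equation}\label{test}
\prod_{a\in A}\psi[a]^{z_a}=\prod_{a\in A}\psi'[a]^{z_a}\qquad\text{for all } z\in\Z^A\text{ with }\prod_{a\in A}\chi_a^{z_a}=1.
\end{equation}
It is enough to check (\ref{test}) on a basis of the lattice of such $z$.

As in \cite[Theorem 8]{HHR}, homotheties can also be used to normalize coefficients. Go through $A$ in order and keep each position whose character is independent of those already kept. The coefficients at the kept positions can all be made equal to $1$. Every other $\chi_a$, $a\in A$, has a positive power in the group generated by the kept characters. Hence the homotheties preserving this normalization act on the remaining coefficients through a finite group of roots of unity.

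We can now state the classification.

\begin{theorem}\label{main}
Let $K$ be algebraically closed, of any characteristic $p$. Consider two curves over $K$ with $r$ numbered branches and the same invariants $N$, $n_i$, $c_i$. Let $\phi$ and $\psi$ be adapted multigerms for them. The following conditions are equivalent.
\begin{enumerate}
\item[\rm a)] The curves are analytically equivalent, with the numbering of the branches preserved.
\item[\rm b)] $E(\phi)=E(\psi)$, and a given normal form of $\psi$ is homothetic to one of the $q(\phi)$ normal forms of $\phi$.
\item[\rm c)] The canonical forms $\phi^\flat$ and $\psi^\flat$ have the same support and satisfy \textup{(\ref{test})}.
\end{enumerate}
If $p$ is good for $\phi$, in particular if $p=0$, then $\phi^\flat$ is the only element of $\cU\phi$ of the form \textup{(\ref{form})}, and $E(\phi)=D(\phi)$. If in addition $p$ divides no $n_i$, this set is given by values of K\"ahler differentials as in Proposition~\ref{diff}.
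\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, a) holds if and only if $\cU\psi=h\,\cU\phi$ for some $h\in\cH$. In that case $E(\phi)=E(\psi)$, and $h$ maps the normal forms of $\phi$ onto those of $\psi$. It also maps $\phi^\flat$ to $\psi^\flat$, by (\ref{flat}). So a) implies b) and c). Conversely, each of b) and c) provides a homothety taking a point of $\cU\phi$ to a point of $\cU\psi$. The last assertions are Theorem~\ref{unique} and Proposition~\ref{diff}.
\end{proof}

\section{Final Remarks}

Theorem~\ref{main} gives a finite test for equivalence. It is run for each numbering of the branches of the second curve that makes $N$, $n_i$ and $c_i$ agree with those of the first.
\begin{enumerate}
\item Choose adapted multigerms and reduce them modulo $\fn\fc$.
\item If $p$ is good, find $D$ by row reduction of the image of $T(\phi)$ in $V$. Remove the corresponding terms in order, using the changes of parameter of Lemma~\ref{exp}.
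\item If $p$ is not good, find equations for the orbit by elimination. The set $E$ consists of the positions at which the dimension of the truncated orbit increases. The normal forms are the points of the orbit that vanish on $E$.
\item Compare the normal forms by means of (\ref{test}).
\end{enumerate}

For $K=\C$ the theorem also classifies convergent germs. Indeed, every element of $U_0$ is the jet of polynomial changes of coordinates, and Lemma~\ref{reduction} holds for convergent series with the same proof.

As in the plane case, the coefficients in (\ref{form}) need not be free, because they must define a curve with the prescribed invariants. We have not determined which sets $E$ occur.

The first two examples below concern space branches with $p=0$. The other three show what happens when $p$ is not good. We write $\Gamma$ for the semigroup of a branch, $c$ for its conductor, and $\Lambda$ for the set of values of all its K\"ahler differentials.

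\medskip\noindent{\bf Example 1.}
Let $\Gamma=\langle5,7,8\rangle$ and $\phi=(x,y,z)$. The ideal $\fm^2$ has the values $10$ and all $k\ge12$, so the positions with these exponents lie in $D$. In Proposition~\ref{diff} write $f_1\equiv\beta y+\gamma z$ and $f_2\equiv\varepsilon z$ modulo $\fm^2$. The other possible initial positions of $w(f)$ are $(t^8,2)$ if $\varepsilon\ne0$, $(t^9,2)$ if $\varepsilon=0\ne\beta$, and $(t^{11},3)$ if $\varepsilon=\beta=0\neq\gamma$. All three occur. The branches with this semigroup are therefore classified by
\[
(t^5,\ t^7+b\,t^{11},\ t^8+b'\,t^9),\qquad (b,b')\sim(\lambda^4b,\lambda b'),\quad\lambda\in K^*.
\]
Compare \cite[Table 2]{GMP}, where this semigroup is covered by three families.

\medskip\noindent{\bf Example 2.}
\emph{For $N=3$, the sets $\Gamma$ and $\Lambda$ do not determine $E$.} The branches
\[
\phi=(t^4,\ t^{13}+t^{15},\ t^{14}),\qquad\psi=(t^4,\ t^{13},\ t^{14}+t^{15})
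\]
have semigroup $\langle4,13,14\rangle$, whose only gaps beyond $17$ are $19$ and $23$. Every differential is exact up to one of value at least $17$. The form $4x\,dy-13y\,dx$ on $\phi$ and the form $4x\,dz-14z\,dx$ on $\psi$ have value $19$. So both branches have $\Lambda=(\Gamma\setminus\{0\})\cup\{19,23\}$.

For $\psi$, the choice $f=(4x^2,13xy,14xz)$ gives $w(f)=(0,0,-t^{19})$. For $\phi$, the third component of any $w(f)$ is, modulo $t^{20}$, a combination of even powers of $t$ and of $t^{17}+t^{19}$. Hence $(t^{19},3)$ lies in $E(\psi)$ but not in $E(\phi)$.

\medskip\noindent{\bf Example 3.}
\emph{For no prime $p$ can the right side of \textup{(\ref{good})} be lowered by $1$.} Let $n=p(p+1)$, $c=n+p+1$ and $\cO=K+Kt^n+t^cK[[t]]$. Here $d_1=1$ and $c-n=p+1$. Take $x_1=t^n$; the other generators lie in $F_2=t^cK[[t]]$. Since $\theta(t^n)=0$, every component of an element of $T(\phi)$ has order at least $c$. On the other hand, $\rho(t)=t+st^2$ gives
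\[
\rho(x_1)-x_1\equiv s^pt^{n+p}\pmod{t^c}\qquad\text{for all } s\in K.
\]
So $(t^{n+p},1)\in E(\phi)\setminus D(\phi)$.

\medskip\noindent{\bf Example 4.}
\emph{For plane branches, \textup{(\ref{good})} is sharp up to adding $3$ to $p$.} Let $p\ge5$, $n=p+4$, $m=p+6$ and $\phi=(x,y)=(t^n,t^m+t^{m+p})$. Then $\Gamma=\langle n,m\rangle$, $p\nmid2nm$, $d_1=n$ and $c=n^2-1$. In particular $(p+3)d_1\ge c-n$.

We have $dx=nx\,dt/t$ and $dy=my\,dt/t$, so $\Lambda=\Gamma\setminus\{0\}$. Put $k=m+p+pn$. Then $k+n=(n-1)m-2n\notin\Gamma$, and Proposition~\ref{diff} gives $(t^k,2)\notin D(\phi)$. But if $\xi=1+sx$ and $\rho(t)=t\xi$, then
\[
\rho(x)=x\xi^n,\qquad \rho(y)=y\xi^m+s^pt^k\xi^m .
\]
Hence $(0,s^pt^k\xi^m)\in\Delta(\phi)$ for all $s$, and $(t^k,2)\in E(\phi)$.

Thus the classification of \cite{HH} for $\langle n,m\rangle$ holds for all $p>m$, and can fail for $p=m-6$. We have not determined the best additive constant for plane branches.

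\medskip\noindent{\bf Example 5.}
\emph{For every prime $p$, there is a plane branch with $p$ pairwise non-homothetic normal forms.} The ambiguity comes from an Artin--Schreier equation; compare the classification of series in one variable in \cite{N}. Choose $n>2p+1$ prime to $p$, put $\kappa=pn+2p$, and choose $m>n+\kappa$ with $m\equiv1\pmod n$. Let $\phi=(x,y)$, where
\[
x=t^n,\qquad y=t^m\big(1+t^p(1+x^{p-1})+t^{2p}x^{p-1}\big).
\]
Let $\psi=\rho(\phi)-\phi+f\in\Delta(\phi)$ vanish before $(t^m,2)$. Then $\rho(x)\in x+x^2K[[x]]+t^mK[[t]]$. Since $p\nmid n$, we get $\rho(t)\equiv t\xi\pmod{t^{m-n+1}}$ with $\xi=1+sx+\dots\in K[[x]]$. Also $y-f_2\equiv y\eta-Q\pmod{t^{2m}}$, with $\eta,Q\in K[[x]]$ and $\eta(0)=1$. Modulo $t^{m+\kappa+1}$, the second component of $\psi$ is therefore
\[
Q+t^mP_0+t^{m+p}P_1+t^{m+2p}P_2,
\]
where
\begin{align*}
P_0&=\xi^m-\eta,\\
P_1&=\xi^{m+p}-\eta+x^{p-1}\big(\xi^{m+p+n(p-1)}-\eta\big),\\
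P_2&=x^{p-1}\big(\xi^{m+2p+n(p-1)}-\eta\big).
\end{align*}
The exponents of the four summands lie in distinct classes modulo $n$, and $x$ divides each $P_i$. So $G_b(\phi)=0$ for $b=(t^m,2)$ and $b=(t^{m+p},2)$.

Suppose that $\psi$ vanishes before $a=(t^{m+\kappa},2)$. Then $P_0\equiv0\pmod{x^{p+1}}$, and consequently
\[
P_1\equiv(s^p-ns)x^p,\qquad P_2\equiv-ns\,x^p\pmod{x^{p+1}}.
\]
Thus $s^p=ns$ and $\psi[a]=-ns$. Every root $s$ of this equation occurs, as one sees by taking $\xi=1+sx$, $\rho(t)=t\xi$ and $f=(x-x\xi^n,\,y-y\xi^m)$. Hence $\#G_a(\phi)=p$.

The proof of Theorem~\ref{normal} now gives at least $p$ distinct normal forms of the shape $(t^n,\ t^m+t^{m+p}+\cdots)$. A homothety between two of them satisfies $\alpha_1\lambda^n=\alpha_2\lambda^m=\alpha_2\lambda^{m+p}=1$. Then $\lambda^p=1$, so $\lambda=1$ and the homothety is the identity.

\begin{thebibliography}{BGMP}

\bibitem[BGMP]{BGMP} M. A. Binyamin, G.-M. Greuel, K. Mehmood and G. Pfister, \emph{Classification of unimodal parametric plane curve singularities in positive characteristic}, preprint.

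\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge University Press, 1990.

\bibitem[GH]{GH} C. G. Gibson and C. A. Hobbs, \emph{Simple singularities of space curves}, Math. Proc. Cambridge Philos. Soc. 113 (1993), 297--310.

\bibitem[GMP]{GMP} G.-M. Greuel, K. Mehmood and G. Pfister, \emph{Unimodal singularities of parametrized space curves}, arXiv:2611.13377.

\bibitem[HH]{HH} A. Hefez and M. E. Hernandes, \emph{The analytic classification of plane branches}, Bull. London Math. Soc. 43 (2011), 289--298.

\bibitem[HHR]{HHR} A. Hefez, M. E. Hernandes and M. E. Rodrigues Hernandes, \emph{The analytic classification of plane curves with two branches}, Math. Z. 279 (2015), 509--520. Statements are numbered as in arXiv:1208.3284.

\bibitem[HR]{HR} M. E. Hernandes and M. E. Rodrigues Hernandes, \emph{The analytic classification of plane curves}, Compositio Math. 160 (2024); arXiv:2010.04874.

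\bibitem[HRR]{HRR} M. E. Hernandes, W. A. Rocha and M. E. Rodrigues Hernandes, \emph{On the analytic equivalence of branches in $(n+1)$-space}, arXiv:2606.17211.

\bibitem[KS]{KS} P. A. Kolgushkin and R. R. Sadykov, \emph{Simple singularities of multigerms of curves}, Rev. Mat. Complut. 14 (2001); arXiv:math/0012040.

\bibitem[M]{M} J. S. Milne, \emph{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem[N]{N} H. D. Nguyen, \emph{The right classification of univariate power series in positive characteristic}, arXiv:1210.2868.

\bibitem[R]{R} M. Rosenlicht, \emph{Another proof of a theorem on rational cross sections}, Pacific J. Math. 20 (1967), 129--133.

\end{thebibliography}

\end{document}
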